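\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LF}{\ensuremath{\mathsf{LF}}}
\newcommand{\LLFP}{\ensuremath{\mathsf{LLF}_{\mathcal P}}}
\newcommand{\Or}{\mathcal O}
\newcommand{\LS}{\ensuremath{\lambda S}}
\newcommand{\LSO}{\ensuremath{\lambda S_{\Or}}}
\newcommand{\LT}[2]{\mathcal L_{#1}[#2]}
\newcommand{\lk}[2]{\ell_{#1}[#2]}
\newcommand{\un}[2]{\mathcal U_{#1}[#2]}
\newcommand{\of}{{:}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Kind}{\mathsf{Kind}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Srt}{\mathsf{Sort}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\;\textit{(#1)}}

\title{\LSO: Locks and External Evidence\\ over Arbitrary Pure Type Systems}
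\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lax Logical Framework \LLFP\ of Honsell, Liquori, Maksimovi\'c and
Scagnetto adds to \LF\ \emph{lock types}, which record that a side
condition has been handed to an external oracle. We add locks to an
\emph{arbitrary} pure type system \LS, at all of its sorts and for an
\emph{arbitrary} oracle. The extension is confluent, has subject
reduction, and is conservative over \LS. It is strongly normalising if
and only if \LS\ is weakly normalising. If \LS\ is also functional and
effective, type checking reduces to one entailment query for each unlock
in the input. To prove normalisation we encode locks in a second pure
type system, designed so that its weak normalisation is elementary, and
apply the recently proved Barendregt--Geuvers--Klop conjecture. Our locks
commute, combine, respect entailment, and satisfy the monad laws
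definitionally. We also show that subject reduction, as stated for \LLFP,
fails already for the empty predicate. The present system repairs it.
\end{abstract}

\tableofcontents

\section{Introduction}
\begin{flushright}
\emph{A porter was asked whether he needed to know what was in the trunks.\\
``No,'' he said, ``but I should like to be told if one of them is ticking.''}
\end{flushright}

In this paper we develop the metatheory of lock types over all pure type
systems. A lock type $\LT{\varphi}{A}$ classifies terms that can be used
at type $A$ once an oracle has confirmed the constraint $\varphi$. In
\LLFP~\cite{HLMS17} one may also use such a term without consulting the
oracle, provided the result stays under a lock for the same constraint.
The main results stated in~\cite{HLMS17} are that this extension of \LF\
is confluent, strongly normalising and conservative, and that it has
subject reduction when the external predicates are \emph{well-behaved},
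that is, closed under weakening, permutation, substitution and reduction.

We replace \LF\ by any pure type system \LS, functional or not. We replace
well-behaved predicates by any set $\Or$ of clauses, which may state
entailments between constraints as well as facts. For the resulting system
\LSO\ we prove the following.

\begin{thm}[Main theorem]\label{thm:main}
Let $S$ be any specification and $\Or$ any oracle.
\begin{enumerate}
\item Reduction in \LSO\ is confluent on all pseudo-terms and preserves
  types.
\item \LSO\ is conservative over \LS, for judgements and for inhabitation.
\item \LSO\ is strongly normalising if and only if \LS\ is weakly
  normalising.
\item If $S$ is functional and effective and \LS\ is weakly normalising,
  then type checking in \LSO\ reduces to a conjunction of entailment
  queries, one for each unlock in the input. It is decidable if and only
  if entailment is decidable on well-formed queries.
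\end{enumerate}
\end{thm}

The main difficulty is item 3. A constraint contains terms, these terms
reduce, and erasing locks forgets them. For instance, let $W$ be
$\lambda x\of A.\lk{P(xx,A)}{c}$, where $\ell$ is the lock constructor on
terms. Then $WW$ has no normal form, although its erasure reduces to $c$
in one step. Moreover, a constraint can place a term of any sort inside a
term of any other sort, so locks create dependencies which the product
rules of $S$ need not allow.

In summary:
\begin{enumerate}
\item we prove Theorem~\ref{thm:main}
  (Sections~\ref{sec:enc} and~\ref{sec:meta});
\item we embed \LLFP\ in the \LF\ instance of our system, and refute the
  subject reduction theorem of~\cite{HLMS17}, so that some change to its
  rules is necessary (Section~\ref{sec:expr});
\item we obtain commutation, combination and entailment of locks, proposed
  as extensions at the end of~\cite{HLMS17}, as derived rules
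  (Section~\ref{sec:cases}).
\end{enumerate}

\subsection{Related work}
The system \LLFP\ builds on the Open Logical Framework~\cite{HLLMS16}.
Canonical versions, one of them with oracles that return witnesses, appear
in~\cite{HLMS18}. Alessi et al.\ represent locks in Coq and sketch an
algebra of predicates~\cite{A19a}, and develop the more general framework
$\LF^+$~\cite{A19b}. All these frameworks are extensions of \LF. Our
counterexample concerns the rules of~\cite{HLMS17}, and we make no claim
about the others.

We type the body of a lock by putting its constraint in the context. This
is how M\"uller and Rabe implement \LLFP\ in MMT~\cite{MR19}, without
developing a metatheory. It refines the reading of locks as abstractions
in~\cite{HLMS17,A19a}, and resembles context restriction in cubical type
theory~\cite{CCHM}. Comparing terms after an erasure is an idea we take
from Barras and Bernardo~\cite{BB08}.

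Keeping a subterm alive as the argument of a dummy abstraction is the
device used in~\cite{HHP93} to normalise \LF. In a general pure type
system that abstraction need not be typable. Severi and Poll~\cite{SP94}
meet this obstacle with definitions, and assume that a larger system
having the missing products is strongly normalising. Barthe~\cite{Bar95}
shows that the normalisation problems for definitions, subset types,
quotient types and $K$-rules are equivalent. We need no assumption on a
larger system. Instead we use the theorem of~\cite{OAI26} that weakly
normalising pure type systems are strongly normalising. That theorem does
not apply to \LSO, which is not a pure type system and whose weak
normalisation is itself in question. Our contribution here is the
auxiliary system of Section~\ref{sec:tags}, to which it does apply. Proving
weak normalisation of an enlarged specification by erasure is in the spirit
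of Roux and van Doorn~\cite{RvD14}.

\subsection{Some methodological remarks}
The result of~\cite{OAI26} is a preprint, for which a Lean formalisation
is reported. We use it as a black box, and only for item 3 and, through
item 3, for item 4. For the systems of the $\lambda$-cube, \LF\ included,
Remark~\ref{rem:cube} avoids it.

We place no condition on the oracle because a clause is read as standing
for all of its typed instances, up to definitional equality. If a
predicate is not stable under these operations, the system works with its
closure. Good behaviour of predicates thus still matters for the adequacy
of an encoding, but no longer for the metatheory.

\section{The system \LSO}\label{sec:sys}
A \emph{specification} $S=(\mathcal S,\mathcal A,\mathcal R)$ consists of
sorts, axioms $\mathcal A\subseteq\mathcal S^2$ and rules
$\mathcal R\subseteq\mathcal S^3$. It is \emph{functional} if $\mathcal A$
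and $\mathcal R$ are graphs of partial functions. A sort $s$ is a
\emph{top sort} if there is no axiom $(s,s')$. A \emph{name} $u$ is a
variable or a constant. Only variables are bound or substituted for, and a
signature is simply an initial part of the context. With $P$ ranging over
predicate symbols, the pseudo-syntax is
\[
\begin{array}{lrcl}
\text{terms} & A,B,M,N &::=& s\mid u\mid \Pi x\of A.B\mid\lambda x\of A.M
  \mid MN\mid \LT\varphi A\mid\lk\varphi M\mid\un\varphi M\\
\text{constraints} & \varphi,\psi &::=& P(N,B)\\
\text{contexts} & \Gamma,\Delta &::=& \emptyset\mid\Gamma,u\of A\mid\Gamma,\varphi .
\end{array}
\]
In~\cite{HLMS17} the type former $\LT{P(N,B)}{\cdot}$ and the constructor
$\lk{P(N,B)}{\cdot}$ are both written $\mathcal L^P_{N,B}[\cdot]$.
Reduction $\to$ is the closure under all constructors, constraints
included, of
\[
(\lambda x\of A.M)N\to M[N/x],\qquad\qquad \un\varphi{\lk\psi M}\to M .
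\]
It contains the reduction of~\cite{HLMS17}, which requires $\varphi=\psi$.

\begin{defi}[Definitional equality]
Let $\|\lk\varphi M\|=\|\un\varphi M\|=\|M\|$, and let $\|\cdot\|$ commute
with all other constructors, including lock \emph{types} and their
constraints. Put $M\equiv N$ if $\|M\|=_\beta\|N\|$. Put
$\varphi\equiv\psi$ if they have the same predicate symbol and their
components are related by $\equiv$.
\end{defi}

\begin{defi}[Oracles]
An \emph{oracle} $\Or$ is any set of \emph{clauses} $\Delta\rhd\psi$, with
$\Delta$ a context and $\psi$ a constraint. It is \emph{Horn} if each such
$\Delta$ consists of constraints only. The Horn oracle $\top$ consists of
all clauses $\emptyset\rhd\psi$.
\end{defi}

The judgements $\vdash\Gamma$ (validity), $\Gamma\vdash M:A$ (typing) and
$\Gamma\models\varphi$ (entailment) are defined together in
Figure~\ref{fig:rules}, using two abbreviations.
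\begin{itemize}
\item $\Gamma\vdash P(N,B)$ means that $\Gamma\vdash N:B$ and
  $\Gamma\vdash B:s$ for some $s$. We then call the constraint, and the
  query whether $\Gamma$ entails it, \emph{well-formed}.
\item For a simultaneous substitution $\theta$, $\Gamma\vdash\theta:\Delta$
  means that $\Gamma\vdash u\theta:A\theta$ for each $u\of A$ in $\Delta$,
  and $\Gamma\models\psi\theta$ for each $\psi$ in $\Delta$.
\end{itemize}

\begin{figure}[t]
\begin{gather*}
\rl{Empty}{}{\vdash\emptyset}\qquad
\rl{Decl}{\Gamma\vdash A:s\quad u\text{ fresh}}{\vdash\Gamma,u\of A}\qquad
\rl{Ax}{\vdash\Gamma\quad(s,s')\in\mathcal A}{\Gamma\vdash s:s'}\\[2mm]
\rl{Var}{\vdash\Gamma\quad u\of A\in\Gamma}{\Gamma\vdash u:A}\qquad
\rl{Pi}{\Gamma\vdash A:s_1\quad\Gamma,x\of A\vdash B:s_2\quad
  (s_1,s_2,s_3)\in\mathcal R}{\Gamma\vdash\Pi x\of A.B:s_3}\\[2mm]
\rl{Abs}{\Gamma,x\of A\vdash M:B\quad\Gamma\vdash\Pi x\of A.B:s}
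  {\Gamma\vdash\lambda x\of A.M:\Pi x\of A.B}\qquad
\rl{App}{\Gamma\vdash M:\Pi x\of A.B\quad\Gamma\vdash N:A}
  {\Gamma\vdash MN:B[N/x]}\\[2mm]
\rl{Conv}{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad A\equiv B}
  {\Gamma\vdash M:B}\\[5mm]
\rl{Hyp}{\Gamma\vdash\varphi}{\vdash\Gamma,\varphi}\qquad
\rl{Form}{\Gamma,\varphi\vdash A:s}{\Gamma\vdash\LT\varphi A:s}\qquad
\rl{Lock}{\Gamma,\varphi\vdash M:A\quad\Gamma,\varphi\vdash A:s}
  {\Gamma\vdash\lk\varphi M:\LT\varphi A}\\[2mm]
\rl{Unlock}{\Gamma\vdash M:\LT\varphi A\quad\Gamma,\varphi\vdash A:s\quad
  \Gamma\models\varphi}{\Gamma\vdash\un\varphi M:A}\\[2mm]
\rl{Assume}{\psi\in\Gamma\quad\psi\equiv\varphi}{\Gamma\models\varphi}\qquad
\rl{Oracle}{(\Delta\rhd\psi)\in\Or\quad\Gamma\vdash\theta:\Delta\quad
  \psi\theta\equiv\varphi}{\Gamma\models\varphi}
\end{gather*}
\caption{The \LSO\ type system}\label{fig:rules}
\end{figure}

The first eight rules, on lock-free syntax, are a standard presentation of
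the pure type system \LS. There, constants can be regarded as variables.
We use freely the basic properties of pure type systems
from~\cite[\S5.2]{Bar92}: Church--Rosser, thinning, generation, correctness
of types, closure of typing under reduction of the subject and of the
type, and uniqueness of types in the functional case.

A term is \emph{legal} if it is the subject or the type of a derivable
typing judgement, and \emph{sorted} if it has a sort as a type. A system is
weakly (strongly) normalising if all its legal terms are. Every entailment
holds with $\top$, so whatever is derivable with $\Or$ is derivable with
$\top$.

\begin{lem}[Equality]\label{lem:eq}
The relation $\equiv$ is a congruence, is closed under substitution, and
contains $\to$. No two among a sort, a product and a lock type are related
by $\equiv$, nor are two distinct sorts. If
$\Pi x\of A.B\equiv\Pi x\of A'.B'$, then $A\equiv A'$ and $B\equiv B'$. If
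$\LT\varphi A\equiv\LT{\varphi'}{A'}$, then $\varphi\equiv\varphi'$ and
$A\equiv A'$.
\end{lem}
\begin{proof}
The map $\|\cdot\|$ is compositional, commutes with substitution, and
sends a step of $\to$ to at most one $\beta$-step. On its image, lock types
are inert constructors. So $\beta$ is Church--Rosser there, and preserves
the outer constructor of sorts, products and lock types.
\end{proof}

\begin{lem}[Subderivation and generation]\label{lem:gen}\hfill
\begin{enumerate}
\item A derivation of $\Gamma\vdash M:A$ has proper subderivations of
  $\vdash\Gamma$, of some $\Gamma'\vdash B:s$ for each prefix
  $\Gamma',u\of B$ of $\Gamma$, and of $\Gamma'\vdash\varphi$ for each
  prefix $\Gamma',\varphi$. The free names of $M$ and $A$ are declared in
  $\Gamma$.
\item If $\Gamma\vdash M:C$, then the rule matching the outer form of $M$
  has an instance with derivable premises and conclusion
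  $\Gamma\vdash M:C'$, where $C'\equiv C$.
\item If $\Gamma\models\varphi$ and $\varphi\equiv\varphi'$, then
  $\Gamma\models\varphi'$.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 is by induction on derivations. For item 2, remove the final uses of
(\emph{Conv}). For item 3, use transitivity of $\equiv$ in the last rule.
\end{proof}

\begin{lem}[Substitution]\label{lem:sub}
Let $\vdash\Gamma$ and $\Gamma\vdash\theta:\Delta$. If $\Delta\vdash M:A$,
then $\Gamma\vdash M\theta:A\theta$. If $\Delta\models\varphi$, then
$\Gamma\models\varphi\theta$.
\end{lem}
\begin{proof}
We run one induction on the height of derivations twice. The first run is
for \emph{renamings}, which send variables to variables and entries of
$\Delta$ to entries of $\Gamma$. It yields weakening. The second run is for
arbitrary $\theta$.

The cases (\emph{Var}) and (\emph{Assume}) follow from the hypothesis on
$\theta$ and Lemma~\ref{lem:gen}(3). For (\emph{Oracle}), with premises
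$\Delta\vdash\theta_0:\Delta_0$ and $\psi\theta_0\equiv\varphi$, induction
gives $\Gamma\vdash\theta_0\theta:\Delta_0$. Since
$\psi\theta_0\theta\equiv\varphi\theta$, the same clause applies.

In the other cases we transport the premises and reapply the rule. A
premise in context $\Delta,x\of B$ has a subderivation of
$\Delta\vdash B:s$, so $\Gamma,y\of B\theta$ is valid by induction, for
fresh $y$. Extend $\theta$ by $x\mapsto y$. A premise in context
$\Delta,\psi$ has subderivations of $\Delta\vdash\psi$, so
$\Gamma,\psi\theta$ is valid, and it entails $\psi\theta$ by
(\emph{Assume}). In both situations the hypothesis on $\theta$ holds for
the extended contexts: directly in the first run, and by weakening in the
second.
\end{proof}

Besides weakening and substitution for one variable, we use two instances
in which $\theta$ is the identity. Here $J$ stands for any $M:B$.
\begin{description}
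\item[Cut.] If $\Gamma,\varphi\vdash J$ and $\Gamma\models\varphi$, then
  $\Gamma\vdash J$.
\item[Replacement.] If $\Gamma,x\of A\vdash J$, $\Gamma\vdash A':s$ and
  $A\equiv A'$, then $\Gamma,x\of A'\vdash J$. If $\Gamma,\varphi\vdash J$,
  $\Gamma\vdash\varphi'$ and $\varphi\equiv\varphi'$, then
  $\Gamma,\varphi'\vdash J$.
\end{description}

\begin{lem}[Correctness of types]\label{lem:corr}
If $\Gamma\vdash M:A$, then $A$ is a top sort or is sorted in $\Gamma$. It
is sorted unless the last rule is (Ax), (Pi) or (Form).
\end{lem}
\begin{proof}
By induction on the derivation. The three named rules assign a sort, which
is either a top sort or sorted by (\emph{Ax}). For (\emph{App}), the product
is sorted by induction, so its codomain is sorted by generation, and we
substitute. For (\emph{Unlock}) use cut, for (\emph{Lock}) use
(\emph{Form}), and for (\emph{Var}) use weakening. For (\emph{Abs}) and
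(\emph{Conv}) the claim is a premise.
\end{proof}

By this lemma and generation, the second premise of (\emph{Unlock}) follows
from the first. It is there to simplify inductions.

\section{Encoding \LSO\ in a pure type system}\label{sec:enc}
We use two translations. The first forgets constraints and lands in \LS.
The second retains them, and needs two enlargements of the specification.

\subsection{Forgetting locks}
Let $|\LT\varphi M|=|\lk\varphi M|=|\un\varphi M|=|M|$, and let $|\cdot|$
commute with the other constructors. On contexts, $|\cdot|$ acts on the
declarations and drops the constraints.

\begin{lem}[Erasure]\label{lem:erase}
If $A\equiv B$, then $|A|=_\beta|B|$. If $\Gamma\vdash M:A$ in \LSO, then
$|\Gamma|\vdash|M|:|A|$ in \LS.
\end{lem}
\begin{proof}
The map $|\cdot|$ commutes with substitution, sends a $\beta$-step to at
most one $\beta$-step, and has the same value on $A$ and $\|A\|$. This gives
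the first claim. The second is proved by induction, together with validity
of $|\Gamma|$. The first eight rules are sent to themselves. The conclusions
of (\emph{Form}), (\emph{Lock}) and (\emph{Unlock}) have the same erasure as
their first premises. For (\emph{Hyp}) use the subderivation of
$\vdash\Gamma$.
\end{proof}

\subsection{Typing the top sorts}
Call a sort $s$ \emph{inhabited} if $\Gamma\vdash A:s$ in \LS\ for some
$\Gamma$ and $A$. Let $S^\infty$ extend $S$ by a new sort $\infty$ and an
axiom $(s,\infty)$ for each inhabited top sort $s$, with no new rules.

\begin{lem}\label{lem:top}
If \LS\ is strongly normalising, so is $\lambda S^\infty$.
\end{lem}
\begin{proof}
In this proof ``top sort'' refers to $S$. The sort $\infty$ has no type, so
it occurs in no typable term. Hence the only legal term convertible with
$\infty$ is $\infty$, and a judgement $\Gamma\vdash B:\infty$ can only come
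from (\emph{Ax}). With generation this gives:
\begin{equation}\label{eq:top}
\text{if }\Gamma\vdash B:s,\text{ then $B$ is a top sort if and only if }
s=\infty .
\end{equation}
In particular, the domain of a typable product or abstraction is not a top
sort.

Fix a derivation in $\lambda S^\infty$. For each new axiom $(s,\infty)$ that
it uses, choose a judgement $\Gamma_s\vdash A_s:s$ of \LS, with fresh and
disjoint sets of variables. Let $\Gamma_0$ be the concatenation of these
$\Gamma_s$. For a context $\Gamma$ of the derivation, let $\theta$
substitute $A_s$ for each variable that $\Gamma$ declares with a top sort
$s$ as its type. Let $\Gamma'$ be $\Gamma_0$ followed by the other
declarations of $\Gamma$, with $\theta$ applied.

We show by induction that $\Gamma'$ is valid in \LS, and that each judgement
$\Gamma\vdash M:A$ of the derivation with $A\neq\infty$ gives
$\Gamma'\vdash M\theta:A\theta$ in \LS. In (\emph{Decl}), by~\eqref{eq:top},
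either the declaration is deleted or induction applies to the premise. In
(\emph{Var}), a deleted variable becomes $A_s$, which has type $s$ by
thinning. An instance of (\emph{Ax}) with $A\ne\infty$ uses an axiom of $S$.
In (\emph{Pi}), (\emph{Abs}) and (\emph{App}), no premise has type $\infty$
and no bound variable is deleted, so we reapply the rule. In (\emph{Conv}),
from $A$ to $B$, we have $A\neq\infty$. If the sort of $B$ is not $\infty$,
we reapply the rule. Otherwise $B$ is a sort, so $A\theta$ reduces to $B$,
and we use closure of typing under reduction of the type.

Thus a typable $M$ is a sort or has a strongly normalising instance
$M\theta$. In either case $M$ is strongly normalising.
\end{proof}

\subsection{Tags}\label{sec:tags}
We want to attach a term $N:B$ to an arbitrary term $M$. Adding rules that
type $(\lambda y\of B.M)N$ would also admit variables $f:\Pi y\of B.A$, and
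normalising terms that contain $fN$ is the very problem we started from. So
we go through an intermediate sort $\diamond$. Its types, which we call
\emph{tags}, can contain $N$, but their only inhabitants are variables.

\begin{defi}
For a specification $R$, let $R^+$ extend $R$ by three new sorts
$\diamond,\triangle,\omega$, the axiom $(\diamond,\triangle)$, and the rules
$(s,\triangle,\omega)$ and $(\diamond,s,\omega)$ for every sort $s$ of $R$.
\end{defi}

In this subsection $s$ ranges over the sorts of $R$, and $A,B,M,N$ over the
\emph{base} terms of the following grammar.
\begin{gather*}
A,B,M,N::= s\mid x\mid\Pi x\of A.B\mid\lambda x\of A.M\mid MN\mid Fz\\
F::= f\mid\lambda z\of T.M\qquad\qquad
T::= t\mid GN\qquad\qquad
G::= g\mid\lambda x\of A.T
\end{gather*}
The grammar is read relative to a context. A variable, free or bound, is of
class $x$, $z$, $f$, $t$ or $g$ according as its declared type has the form
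$A$, $T$, $\Pi z\of T.A$, $\diamond$ or $\Pi x\of A.\diamond$.

\begin{lem}[Classification]\label{lem:class}
In a valid context of $\lambda R^+$ each variable has one of these five
classes. In a derivable typing judgement, subject and type have one of the
forms
\begin{gather*}
M:A,\qquad z:T,\qquad F:\Pi z\of T.A,\qquad T:\diamond,\qquad
G:\Pi x\of A.\diamond,\\
\diamond:\triangle,\qquad(\Pi z\of T.A):\omega,\qquad
(\Pi x\of A.\diamond):\omega .
\end{gather*}
\end{lem}
\begin{proof}
The syntactic categories appearing here are pairwise disjoint, by induction
on terms. Indeed, the category of an application is determined by that of
its function, and the category of an abstraction or product by those of its
domain and body. Each category is closed under the substitutions $[N/x]$ and
$[z'/z]$, hence under reduction. By Church--Rosser, convertible terms of the
grammar have the same category.

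We now use induction on derivations. Note that the category of the type
determines the form of the judgement, except that $\omega$ classifies two
kinds of product. In (\emph{Decl}), the declared type has sort $s$,
$\diamond$, $\triangle$ or $\omega$, which gives the five classes. The cases
(\emph{Ax}) and (\emph{Var}) are immediate, and (\emph{Conv}) follows from
the first paragraph. In (\emph{Pi}), a rule of $R$ yields a base product,
$(\diamond,s,\omega)$ yields $\Pi z\of T.A$, and $(s,\triangle,\omega)$
yields $\Pi x\of A.\diamond$. For these three kinds of product, (\emph{Abs})
yields a base abstraction, an $F$ and a $G$ respectively. Likewise
(\emph{App}) yields $MN:B[N/x]$, $Fz':A[z'/z]$ and $GN:\diamond$.
\end{proof}

\begin{thm}[Weak normalisation with tags]\label{thm:tags}
If $\lambda R$ is strongly normalising, then $\lambda R^+$ is weakly
normalising.
\end{thm}
\begin{proof}
\emph{Step 1: removing tags.} On base terms and terms $F$ define
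\[
(Fz)^\circ=F^\circ,\qquad f^\circ=f,\qquad(\lambda z\of T.M)^\circ=M^\circ,
\]
and let $(\cdot)^\circ$ commute with the other constructors. Then
$(M[N/x])^\circ=M^\circ[N^\circ/x]$ and $(M[z'/z])^\circ=M^\circ$. So a step
from $M$ is sent to at most one step from $M^\circ$. By Church--Rosser,
$A=_\beta B$ implies $A^\circ=_\beta B^\circ$. Obtain $\Gamma^\circ$ from
$\Gamma$ by changing $x\of A$ to $x\of A^\circ$, changing
$f\of(\Pi z\of T.A)$ to $f\of A^\circ$, and dropping all other declarations.
We claim that judgements of $\lambda R^+$ on the left give judgements of
$\lambda R$ on the right:
\[
\begin{array}{lcl}
\vdash\Gamma &\Longrightarrow& \vdash\Gamma^\circ\\
\Gamma\vdash M:A &\Longrightarrow& \Gamma^\circ\vdash M^\circ:A^\circ\\
\Gamma\vdash F:\Pi z\of T.A &\Longrightarrow& \Gamma^\circ\vdash F^\circ:A^\circ\\
\Gamma\vdash(\Pi z\of T.A):\omega &\Longrightarrow&
  \Gamma^\circ\vdash A^\circ:s\ \text{ for some }s.
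\end{array}
\]
The proof is by simultaneous induction, using Lemma~\ref{lem:class}. Rules
that involve only the first two forms are sent to themselves. For the product
$\Pi z\of T.A$, each of (\emph{Pi}), (\emph{Abs}) and (\emph{App}) has a
premise whose translation is the required conclusion, because
$(\Gamma,z\of T)^\circ=\Gamma^\circ$. Declaring a variable $f$ is justified
by the fourth line, and using it by (\emph{Var}). For a dropped declaration
use the subderivation of $\vdash\Gamma$. A conversion from $\Pi z\of T.A$ to
$\Pi z\of T'.B$ has $A=_\beta B$. It becomes a conversion from $A^\circ$ to
$B^\circ$, which is sorted by the fourth line. No conversion ends in the
type $\omega$, since $\omega$ has no type.

\emph{Step 2: base terms.} Call a base term \emph{flat} if $F$ is a variable
in each of its subterms $Fz$. Define
\[
(fz)^\flat=fz,\qquad((\lambda z\of T.M)z')^\flat=M^\flat[z'/z],
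\]
and let $(\cdot)^\flat$ commute with the other base constructors. By
induction on $M$, the term $M^\flat$ is flat, $M$ reduces to $M^\flat$, and
$(M^\flat)^\circ=M^\circ$. A flat term contains no tag, so all its redexes
have the form $(\lambda x\of A.M)N$. Contracting one gives a flat term, and
$(\cdot)^\circ$ sends this step to exactly one step. If $M$ is typable, then
$M^\circ$ is strongly normalising by Step 1. Hence so is $M^\flat$, and $M$
has a normal form.

\emph{Step 3: tags.} Put $d(t)=d(gN)=0$ and
$d((\lambda x\of A.T)N)=d(T)+1$. This number is unchanged by $[N/x]$. We show
by induction on $d$ that typable tags have normal forms. The tag $t$ is
normal. In $gN$ we normalise the typable base term $N$ by Step 2. The tag
$(\lambda x\of A.T)N$ reduces to $T[N/x]$, which is typable and has smaller
$d$.

\emph{Step 4.} Every other legal term is a sort, a variable, or an
abstraction or product whose two components are typable base terms, typable
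tags or $\diamond$. We normalise the components separately.
\end{proof}

\subsection{The encoding}
Let $S^*=(S^\infty)^+$, and let $\Gamma_*$ be the context
$t_0\of\diamond,\ z_0\of t_0$, with two reserved variables. For fresh $y$ and
$z$ put
\[
\langle N,B\rangle M\;=\;
\bigl(\lambda z\of((\lambda y\of B.t_0)\,N).\,M\bigr)\,z_0 .
\]
This term contains $N$, $B$ and $M$, and reduces to $M$ in one step.

\begin{lem}\label{lem:attach}
In $\lambda S^*$, let $\Gamma$ begin with $\Gamma_*$. Suppose that
$\Gamma\vdash N:B$, $\Gamma\vdash B:s$, $\Gamma\vdash M:A$ and
$\Gamma\vdash A:s'$, where $s$ and $s'$ are sorts of $S^\infty$. Then
$\Gamma\vdash\langle N,B\rangle M:A$.
\end{lem}
\begin{proof}
The rule $(s,\triangle,\omega)$ forms $\Pi y\of B.\diamond$, so
$T=(\lambda y\of B.t_0)N$ has type $\diamond$. Since $T=_\beta t_0$, we have
$z_0:T$. The rule $(\diamond,s',\omega)$ forms $\Pi z\of T.A$, so
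$(\lambda z\of T.M)z_0$ has type $A$.
\end{proof}

For $\varphi=P(N,B)$ define
\[
(\LT\varphi M)^*=(\lk\varphi M)^*=(\un\varphi M)^*=\langle N^*,B^*\rangle M^*,
\]
and let $(\cdot)^*$ commute with the other constructors. The context
$\Gamma^*$ is $\Gamma_*$ followed by the translated declarations of $\Gamma$.

\begin{thm}[Properties of the encoding]\label{thm:enc}\hfill
\begin{enumerate}
\item If $M\to M'$, then $M^*$ $\beta$-reduces to $M'^*$ in at least one step.
\item If $A\equiv B$, then $A^*=_\beta B^*$.
\item If $\Gamma\vdash M:A$ in \LSO, then $\Gamma^*\vdash M^*:A^*$ in
  $\lambda S^*$.
\end{enumerate}
\end{thm}
\begin{proof}
The encoding commutes with substitution. A $\beta$-contraction is simulated
by one step, and $\un\varphi{\lk\psi M}\to M$ by two. The encoding of every
subterm of $M$, those in constraints included, occurs in $M^*$. This proves
item 1. Item 2 follows from Lemma~\ref{lem:erase}, because $M^*$ reduces to
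$|M|$.

Item 3 is proved by induction on the height of the derivation, together with
validity of $\Gamma^*$. The context $\Gamma_*$ is valid, and for (\emph{Hyp})
we use the subderivation of $\vdash\Gamma$. The other rules of \LS\ are sent
to themselves, by item 2 in the case of (\emph{Conv}).

The three remaining typing rules have a premise $\Gamma,\varphi\vdash A:s$,
say with $\varphi=P(N,B)$. By Lemma~\ref{lem:gen}(1) and induction,
$\Gamma^*$ proves $N^*:B^*$, $B^*:s_0$ and $A^*:s$, for some sort $s_0$ of
$S$. By Lemma~\ref{lem:erase} the sort $s$ is inhabited, so it has an axiom
in $S^\infty$. Lemma~\ref{lem:attach} then gives $(\LT\varphi A)^*:s$, which
settles (\emph{Form}). So $A^*$ and $(\LT\varphi A)^*$ are both sorted, and
they are convertible. For (\emph{Lock}), apply Lemma~\ref{lem:attach} to
$M^*:A^*$ and convert. For (\emph{Unlock}), convert the type of $M^*$ to $A^*$
and apply Lemma~\ref{lem:attach}.
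\end{proof}

\section{Metatheory of \LSO}\label{sec:meta}

\subsection{Confluence}
\begin{thm}[Confluence]\label{thm:cr}
The relation $\to$ is confluent on pseudo-terms.
\end{thm}
\begin{proof}
Treat $\mathcal L$, $\ell$ and $\mathcal U$, for each predicate symbol, as
ternary constructors. The reduction rules do not overlap. They are
left-linear, because the constraints in $\un\varphi{\lk\psi M}$ are not
compared. So they form an orthogonal combinatory reduction system, and every
such system is confluent~\cite{KOR93}.
\end{proof}

\subsection{Strong Normalisation}
\begin{thm}[OpenAI~\cite{OAI26}]\label{thm:bgk}
Consider any pure type system, functional or not. If every legal expression,
in every valid context, has a $\beta$-normal form, then every such expression
is strongly $\beta$-normalising. Reduction includes reduction in the domains
of abstractions and products.
\end{thm}

\begin{thm}[Strong normalisation]\label{thm:sn}
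For every $S$ and $\Or$ the following are equivalent:
(a) \LS\ is weakly normalising; (b) \LSO\ is weakly normalising;
(c) \LSO\ is strongly normalising.
\end{thm}
\begin{proof}
Clearly (c) implies (b). Also (b) implies (a), since \LSO\ contains \LS\ and
lock-free terms have the same reductions in both systems.

Assume (a). Then \LS\ is strongly normalising by Theorem~\ref{thm:bgk}, and
so is $\lambda S^\infty$ by Lemma~\ref{lem:top}. By Theorem~\ref{thm:tags},
$\lambda S^*$ is weakly normalising. By Theorem~\ref{thm:bgk} again, it is
strongly normalising. A legal term $M$ of \LSO\ is a sort or is typable, by
Lemma~\ref{lem:corr}. In the second case $M^*$ is typable in $\lambda S^*$,
and an infinite reduction from $M$ would give one from $M^*$, by
Theorem~\ref{thm:enc}.
\end{proof}

\begin{rem}\label{rem:cube}
If $S$ belongs to the $\lambda$-cube, with sorts $*$ and $\Box$, then (c)
does not need Theorem~\ref{thm:bgk}. Send $*$ to $\mathit{Prop}$, the sorts
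$\Box,\diamond$ to $\mathit{Type}_0$, and the sorts $\infty,\triangle,\omega$
to $\mathit{Type}_1$. By cumulativity, every axiom and rule of $S^*$ becomes
derivable in Luo's Extended Calculus of Constructions, which is strongly
normalising~\cite{Luo94}. Hence so is $\lambda S^*$, and
Theorem~\ref{thm:enc} applies.
\end{rem}

\subsection{Subject Reduction}
\begin{thm}[Subject reduction]\label{thm:sr}
For every $S$ and $\Or$, if $\Gamma\vdash E:C$ and $E\to E'$, then
$\Gamma\vdash E':C$.
\end{thm}
\begin{proof}
By induction on the height of the derivation, with the notation of
Figure~\ref{fig:rules}. First, suppose that the last rule has a premise in
context $\Gamma,\varphi$, and that $\varphi\to\varphi'$. Then
$\Gamma\vdash\varphi'$, by induction on the subderivations of
$\Gamma\vdash\varphi$, with (\emph{Conv}) if the step is in the second
component. So replacement moves that premise to the context
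$\Gamma,\varphi'$. In the same way, a premise in context $\Gamma,x\of A$ moves
to $\Gamma,x\of A'$ when $A\to A'$.

There is no step in (\emph{Ax}) or (\emph{Var}), and (\emph{Conv}) is
immediate. In (\emph{Pi}), (\emph{Form}), (\emph{Abs}) and (\emph{Lock}), a
step in the body is handled by induction. A step in the domain or constraint
is handled by the first paragraph, and by induction on the premise that sorts
$A$ or $\Pi x\of A.B$. For (\emph{Abs}) and (\emph{Lock}) we then convert back
to $C$, which is sorted.

In (\emph{App}) and (\emph{Unlock}), $C$ is sorted by Lemma~\ref{lem:corr}. So
it suffices to give $E'$ some type $C'\equiv C$.

For (\emph{App}), a step in $M$ or $N$ is handled by induction. Suppose
$M=\lambda x\of A_0.M_0$ and $E'=M_0[N/x]$. By generation and
Lemma~\ref{lem:eq}, $\Gamma,x\of A_0\vdash M_0:B_0$ with $A_0\equiv A$ and
$B_0\equiv B$. Since $A_0$ is sorted, $\Gamma\vdash N:A_0$. Substitution gives
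$E'$ the type $B_0[N/x]\equiv C$.

For (\emph{Unlock}), a step in $M$ is handled by induction. If
$\varphi\to\varphi'$, then $\Gamma,\varphi'\vdash A:s$. So
$\Gamma\vdash M:\LT{\varphi'}A$ by (\emph{Form}) and (\emph{Conv}). Also
$\Gamma\models\varphi'$, and we reapply the rule. Finally, suppose
$M=\lk\psi{E'}$. By generation and Lemma~\ref{lem:eq},
$\Gamma,\psi\vdash E':A_0$ with $\psi\equiv\varphi$ and $A_0\equiv A$. Then
$\Gamma\models\psi$, and cut gives $\Gamma\vdash E':A_0$.
\end{proof}

\subsection{Other properties}
We turn to type checking. Call a functional $S$ \emph{effective} if its sorts
are coded by numbers so that $\mathcal A$ and $\mathcal R$ are computable
partial functions with decidable domains. Every finite functional
specification is effective. Predicate symbols are coded by numbers too.

\begin{lem}[Normal forms]\label{lem:nf}
Let $M$ be legal and normal. Then $\|M\|$ is $\beta$-normal. Suppose also that
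$M$ is a sort or is sorted. If $M$ is related by $\equiv$ to a sort, a product
or a lock type, then $M$ is respectively that sort, a product or a lock type.
\end{lem}
\begin{proof}
Call a term \emph{neutral} if it is built from a name by applying it to
arguments and unlocking it. By generation and Lemma~\ref{lem:eq}, the function
in a typable application is not a sort, a product, a lock type or an
$\ell$-term. The body of a typable unlock is not a sort, a product, a lock
type or an abstraction. So, by induction, typable normal applications and
unlocks are neutral. The image of a neutral term under $\|\cdot\|$ is a name
applied to the images of its arguments. By induction on $M$, it follows that
$\|M\|$ is $\beta$-normal.

A sorted term is neither an abstraction nor an $\ell$-term. So under the
second hypothesis $M$ is neutral, a sort, a product or a lock type, and
$\|M\|$ has the same form. Now use Church--Rosser for $\beta$.
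\end{proof}

\begin{thm}[Separating type checking from the oracle]\label{thm:dec}
Let $S$ be functional and effective, and let \LS\ be weakly normalising. There
is an algorithm, independent of $\Or$, which on input $\Gamma,M,A$ either
rejects or lists a query $\Gamma'\models\varphi$ for each occurrence of
$\un\varphi{\cdot}$ in the input. Here $\Gamma'$ consists of the declarations
and constraints in scope at that occurrence. For every $\Or$:
\begin{enumerate}
\item $\Gamma\vdash M:A$ holds in \LSO\ if and only if the algorithm does not
  reject and all the listed queries hold;
\item typing in \LSO\ is decidable if and only if entailment is decidable on
  well-formed queries.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorems~\ref{thm:cr} and~\ref{thm:sn}, each legal $M$ has a computable
normal form $\nf(M)$. By Lemma~\ref{lem:nf}, legal terms satisfy $M\equiv N$
exactly when $\|\nf(M)\|=\|\nf(N)\|$. We use three further facts.
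\begin{itemize}
\item[(i)] If $\Gamma\vdash M:A$, then $\Gamma\vdash M:\nf(A)$. This follows
  from Lemma~\ref{lem:corr}, Theorem~\ref{thm:sr} and (\emph{Conv}).
\item[(ii)] If $B'$ is sorted and $B\equiv B'$, then $B$ is not a top sort.
  Otherwise the typable term $|B'|$ would reduce in \LS\ to a term with no
  type.
\item[(iii)] If $\Gamma\vdash B':s'$, $B\equiv B'$, and
  $|\Gamma|\vdash|B|:s$ in \LS, then $s=s'$. Indeed, a common reduct of $|B|$
  and $|B'|$ has both types, and types in \LS\ are unique.
\end{itemize}

We define $\Inf(\Gamma;M)$ by recursion on $M$. Let $\Srt(\Gamma;A)$ be
$\nf(\Inf(\Gamma;A))$, which is required to be a sort. To \emph{check}
$P(N,B)$, compute $\Srt(\Gamma;B)$ and require $\Inf(\Gamma;N)\equiv B$. If a
requirement fails, or a needed axiom, rule or declaration is missing, we
reject.
\begin{itemize}
\item $s$: return the $s'$ with $(s,s')\in\mathcal A$.
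\item $u$: return its declared type.
\item $\Pi x\of A.B$: return the $s_3$ with
  $(\Srt(\Gamma;A),\Srt(\Gamma,x\of A;B),s_3)\in\mathcal R$.
\item $\lambda x\of A.M$: let $s_1=\Srt(\Gamma;A)$ and
  $B=\Inf(\Gamma,x\of A;M)$. Require that $B$ is not a top sort. By
  enumerating derivations of \LS, find $s_2$ with
  $|\Gamma,x\of A|\vdash|B|:s_2$. Require a rule $(s_1,s_2,s_3)$, and return
  $\Pi x\of A.B$.
\item $MN$: require $\nf(\Inf(\Gamma;M))=\Pi x\of A.B$ and
  $\Inf(\Gamma;N)\equiv A$. Return $B[N/x]$.
\item $\LT\varphi A$: check $\varphi$ and return $\Srt(\Gamma,\varphi;A)$.
\item $\lk\varphi M$: check $\varphi$ and let $A=\Inf(\Gamma,\varphi;M)$.
  Require that $A$ is not a top sort, and return $\LT\varphi A$.
\item $\un\varphi M$: check $\varphi$, and require
  $\nf(\Inf(\Gamma;M))=\LT\psi A$ with $\psi\equiv\varphi$. List the query
  $\Gamma\models\varphi$ and return $A$.
\end{itemize}

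\emph{Soundness.} If $\Gamma$ is valid, $\Inf(\Gamma;M)$ returns $C$, and the
listed queries hold, then $\Gamma\vdash M:C$. We use induction on $M$. By (i),
$\Srt$ returns a sort of its argument. So checked constraints are well-formed,
and recursive calls are made in valid contexts. For an abstraction, $B$ is
sorted by Lemma~\ref{lem:corr}, and its sort is $s_2$ by (iii). So (\emph{Pi})
and (\emph{Abs}) apply. For $\lk\varphi M$, $A$ is sorted for the same reason.
For an application use (i) and (\emph{Conv}), noting that the domain of a
sorted product is sorted. For an unlock, (i), Lemma~\ref{lem:corr} and
generation give $\Gamma\vdash M:\LT\psi A$ and $\Gamma,\psi\vdash A:s$.
Replacement and (\emph{Conv}) then give the typing premises of
(\emph{Unlock}). The other cases are immediate.

\emph{Termination.} Let $\Gamma$ be valid for the oracle $\top$, for which all
queries hold. By soundness of the recursive calls, every term that is
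normalised or compared is legal. The search for $s_2$ succeeds by
Lemmas~\ref{lem:corr} and~\ref{lem:erase}.

\emph{Completeness.} If $\Gamma\vdash M:C$, then $\Inf(\Gamma;M)$ returns some
$C'\equiv C$ and the listed queries hold. We use induction on $M$ and
generation. The normal forms inspected have the required shapes by
Lemma~\ref{lem:nf}, and the tests for $\equiv$ succeed by Lemma~\ref{lem:eq}.
The tests for top sorts succeed by (ii). By (iii), $s_2$ is the sort of the
codomain in the given derivation. By functionality, the axiom or rule chosen
is the one used there. Each query is a premise of (\emph{Unlock}).

The full algorithm reads $\Gamma$ from left to right. It tests freshness of
names, runs $\Srt$ on declared types, and checks constraints. It then runs
$\Srt(\Gamma;A)$, unless $A$ is a sort, and requires $\Inf(\Gamma;M)\equiv A$.
Item 1 follows, using (\emph{Conv}) or, if $A$ is a sort, (i) and
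Lemma~\ref{lem:nf}.

For item 2, soundness shows that each query is well-formed if the earlier ones
hold. So we decide them in order and stop at the first failure. Conversely, if
$\Gamma\vdash\varphi$ with $\varphi=P(N,B)$, then $\Gamma\models\varphi$ holds
exactly when $\Gamma\vdash\un\varphi{\lk\varphi N}:B$.
\end{proof}

\subsection{Expressivity}\label{sec:expr}
\begin{thm}[Conservativity]\label{thm:cons}
Let $\Gamma$ and $A$ be in the language of \LS. If $\Gamma\vdash M:A$ in \LSO,
then $\Gamma\vdash|M|:A$ in \LS. In particular, the two systems derive the
same judgements in the language of \LS.
\end{thm}
\begin{proof}
Erasure is the identity on that language, so Lemma~\ref{lem:erase} applies.
Conversely, the rules of \LS\ are rules of \LSO.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We now compare \LSO\ with
\LLFP. Contexts of \LLFP\ contain no constraints, and conversion is the
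equivalence $=_{\beta\mathcal L}$ generated by its reduction, which is
contained in $\equiv$. In our notation, with $\varphi=P(K,\sigma)$ and a fixed
signature $\Sigma$, it adds to \LF\ the following rules for objects.
\begin{gather*}
\rl{O$\cdot$Lock}{\Gamma\vdash M:\rho\quad\Gamma\vdash K:\sigma}
  {\Gamma\vdash\lk\varphi M:\LT\varphi\rho}\qquad
\rl{Top}{\Gamma\vdash M:\LT\varphi\rho\quad P(\Gamma\vdash_\Sigma K:\sigma)}
  {\Gamma\vdash\un\varphi M:\rho}\\[2mm]
\rl{Guarded}{\Gamma,x\of\tau\vdash\lk\varphi M:\LT\varphi\rho\quad
  \Gamma\vdash N:\LT{\varphi'}\tau\quad\varphi=_{\beta\mathcal L}\varphi'}
  {\Gamma\vdash\lk\varphi{M\theta}:\LT\varphi{\rho\theta}}
\end{gather*}
Here $\theta=[\un{\varphi'}N/x]$, and $x$ is understood not to be free in
$\varphi$. The first and third rules have analogues for families, in which the
judgements about $M$ are replaced by formation judgements for their types. Let
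$\lambda P$ be the pure type system of \LF, with sorts $\Type$ and $\Kind$.

\begin{prop}[Embedding \LLFP]\label{prop:embed}
Suppose that $\Or$ yields $\Sigma,\Gamma\models P(K,\sigma)$ whenever
$P(\Gamma\vdash_\Sigma K:\sigma)$ holds and $\Sigma,\Gamma$ is valid. Consider
a derivation in \LLFP. Assume either that $\Or$ is Horn, or that in each
guarded step $\varphi$ equals $\varphi'$ or contains no unlock. Then its
conclusion is derivable in $\lambda P_\Or$, in the context $\Sigma,\Gamma$.
\end{prop}
\begin{proof}
We use induction on the derivation, reading kinds as terms of type $\Kind$. We
also show that types of objects have sort $\Type$, and that kinds of families
have sort $\Kind$. The rules of \LF\ translate to those of $\lambda P$ as
usual. The two lock rules follow by (\emph{Hyp}), weakening, and (\emph{Lock})
or (\emph{Form}). The rule (\emph{Top}) follows by generation, (\emph{Unlock})
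and cut.

For a guarded step, omit $\Sigma$. We first show $\Gamma\vdash\varphi$.
Induction and generation give $\Gamma\vdash\varphi'$ and
$\Gamma,x\of\tau\vdash\varphi$, so we are done if $\varphi=\varphi'$.
Otherwise, note that with the oracle $\top$ we can substitute
$\un{\varphi'}N$ for $x$. So $\Gamma\vdash\varphi$ holds with $\top$, and the
algorithm of Theorem~\ref{thm:dec} rejects neither of these two judgements.
The queries coming from $\Gamma$ hold for $\Or$, since $\Gamma$ is valid.
Those coming from $\varphi$ hold once $x\of\tau$ is inserted in their
contexts. Either there are none, or $\Or$ is Horn and entailment does not
depend on declarations. Hence $\Gamma\vdash\varphi$ with $\Or$.

Now $\Gamma,\varphi$ is valid and entails $\varphi'$, so it proves
$\un{\varphi'}N:\tau$. Thus
$\Gamma,\varphi\vdash\theta:(\Gamma,x\of\tau,\varphi)$. By generation and
(\emph{Conv}), the context $\Gamma,x\of\tau,\varphi$ proves $\rho:\Type$ and,
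for the object rule, $M:\rho$. Apply Lemma~\ref{lem:sub}, then (\emph{Form})
and (\emph{Lock}).
\end{proof}

For any predicates, the first hypothesis is met by the clauses
$\Sigma,\Gamma\rhd P(K,\sigma)$ that list their true instances. All the
hypotheses are met by $\top$, so Theorem~\ref{thm:sn} contains the
normalisation theorem of~\cite{HLMS17}. The subject reduction theorem
of~\cite[\S4.3]{HLMS17}, on the other hand, does not hold.

\begin{thm}[Failure of subject reduction in \LLFP]\label{thm:cex}
Let $P$ be the predicate that never holds, which is well-behaved. There are a
closed term $E$, typable in \LLFP, and a one-step $\beta$-reduct $E'$ of $E$
that has no type in \LLFP\ in any context.
\end{thm}
\begin{proof}
Let $\varphi=P(c,\iota)$, and take the signature
\[
\iota:\Type,\quad a:\iota\to\Type,\quad c:\iota,\quad
g:\Pi x\of\iota.\,a\,x,\quad f:\Pi x\of\iota.\,a\,x\to\iota,\quad
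n:\LT\varphi\iota .
\]
Put $N=(\lambda y\of\LT\varphi\iota.\,y)\,n$. By (\emph{O$\cdot$Lock}) we have
$x\of\iota\vdash\lk\varphi{f\,x\,(g\,x)}:\LT\varphi\iota$. So (\emph{Guarded})
gives the type $\LT\varphi\iota$ to
\[
E=\lk\varphi{f\ \un\varphi N\ (g\ \un\varphi N)},
\quad\text{which reduces to}\quad
E'=\lk\varphi{f\ \un\varphi n\ (g\ \un\varphi N)} .
\]
Let $\mathcal X$ be the set of terms $\lk\varphi{f\,X\,(g\,Y)}$ in which $X$
is a variable or $\un\varphi n$, $Y$ is a variable or $\un\varphi N$, and
$X\neq Y$. It contains $E'$. We show by induction on derivations that no
member of $\mathcal X$ is typable. The last rule is conversion,
(\emph{O$\cdot$Lock}) or (\emph{Guarded}). For conversion, induction applies
directly.

For (\emph{O$\cdot$Lock}), the term $f\,X\,(g\,Y)$ is typable, hence so are
$X$ and $Y$. An unlock can be typed only by (\emph{Top}) followed by
conversions, and $P$ never holds. So $X$ and $Y$ are distinct variables. By
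inversion and Lemma~\ref{lem:eq}, every type of $f\,X$ is related by $\equiv$
to $a\,X\to\iota$, and every type of $g\,Y$ to $a\,Y$. The application
therefore forces $a\,X\equiv a\,Y$, which is false.

For (\emph{Guarded}), we have $f\,X\,(g\,Y)=M[V/x]$ with $V$ an unlock. If $x$
does not occur in $M$, the first premise has the same subject. Otherwise $V$
is exactly one of $X$ and $Y$, as there are no other unlock subterms, and $M$
has $x$ in its place. Since $V$ is closed, $x$ does not occur in $M[V/x]$, so
$x$ differs from the other of $X$ and $Y$. In both cases the subject of the
first premise is in $\mathcal X$, and induction applies.
\end{proof}

The rule (\emph{Guarded}) abstracts an unlock by a variable, and so forgets
that different unlocks can be convertible. When locks are read as abstractions
and unlocks as applications, $E'$ becomes a typable term of \LF. Thus the step
of~\cite{HLMS17} that cannot be carried out is the decoding of \LF\ derivations
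back into \LLFP. In $\lambda P_\emptyset$, the term $E'$ is typable by
Proposition~\ref{prop:embed} and Theorem~\ref{thm:sr}.

\section{Case Studies}\label{sec:cases}

\subsection{The logical structure of locks}
For a possibly empty list $\Phi=\varphi_1,\dots,\varphi_n$, write $\LT\Phi A$
and $\lk\Phi M$ for the nested locks, with $\varphi_1$ outermost.

\begin{prop}[Coercions]\label{prop:co}
Let $\Gamma\vdash M:\LT\Phi A$ and $\Gamma,\Phi\vdash A:s$. Suppose that
$\Gamma,\Psi$ is valid and entails every $\varphi_i$. Then
\[
\Gamma\vdash\lk\Psi{\un{\varphi_n}{\cdots\un{\varphi_1}M\cdots}}:\LT\Psi A ,
\]
and this term is definitionally equal to $M$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sub}, $\Gamma,\Psi\vdash A:s$. Weaken the typing of $M$ to
$\Gamma,\Psi$, apply (\emph{Unlock}) $n$ times, and apply (\emph{Lock}) once for
each member of $\Psi$. The map $\|\cdot\|$ removes all the added constructors.
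\end{proof}

When $\Psi$ is a permutation of $\Phi$, this says that locks \emph{commute}.
With the Horn clauses
\[
P(x,y),\,Q(x,y)\rhd(P\&Q)(x,y),\qquad
(P\&Q)(x,y)\rhd P(x,y),\qquad(P\&Q)(x,y)\rhd Q(x,y),
\]
it says that locks \emph{combine} and split. For single constraints it gives
\emph{entailment}: $\LT\varphi A$ coerces to $\LT\psi A$ when $\psi$ entails
$\varphi$. The opposite direction is displayed in~\cite[\S6]{HLMS17}, but it
would let a false constraint be traded for a true one.

The unit and multiplication of the lock monad are the coercions from the empty
list to $\varphi$, and from $\varphi,\varphi$ to $\varphi$. A function $h$ acts
on a locked term by $\lk\varphi{h\,\un\varphi M}\equiv h\,M$. Since every
coercion is the identity up to $\equiv$, the monad laws hold definitionally and
multiplication is invertible. In \LLFP\ a unit law would require
$\lk\varphi{\un\varphi y}=_{\beta\mathcal L}y$. This fails, because the two
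sides are distinct normal forms of the confluent relation $\to$.

\subsection{Call-by-value $\lambda_v$-calculus}
The encoding of the $\lambda_v$-calculus in~\cite{HLMS17} locks the rule
$\beta_v$ by a predicate $\mathit{Val}$, true of object-level abstractions and
free variables. Take the Horn oracle
\[
\emptyset\rhd\mathit{Val}(\mathtt{lam}\;x,\mathtt{term}),\qquad
\emptyset\rhd\mathit{Val}(\mathtt{free}\;x,\mathtt{term}).
\]
By Proposition~\ref{prop:embed}, every \LLFP\ derivation over that signature
carries over. By Theorem~\ref{thm:sr}, its proof term now stays typable under
reduction. A well-formed query $\Gamma\models\mathit{Val}(N,B)$ holds in exactly
two cases. Either the constraint is definitionally equal to one in $\Gamma$, or
$B\equiv\mathtt{term}$ and $\|\nf(N)\|$ has the form $\mathtt{lam}\;N'$ or
$\mathtt{free}\;N'$. Both conditions are decidable. By Theorem~\ref{thm:dec},
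proof checking is decidable, over \LF\ and equally over the Calculus of
Constructions.

\section{Concluding remarks: from \LF\ to Pure Type Systems and beyond}
Locks can be added to any pure type system without losing confluence, subject
reduction or normalisation, and without inhabiting any new type of the original
language. Where the specification has the necessary product, they also express
requests for a witness in the style of~\cite{HLMS18}. Such a request is a term
$M$ of type $\Pi x\of B.\LT{P(x,B)}A$, and it is answered by
$\un{P(N,B)}{M\,N}$.

We have not treated $\eta$-conversion for functions, which
Theorem~\ref{thm:bgk} does not cover, nor type checking for non-functional
specifications. Finally, Theorem~\ref{thm:tags} and Lemma~\ref{lem:attach} make
no reference to locks. We expect them to apply also to the extensions studied
in~\cite{SP94,Bar95}, but we have not worked this out.

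\end{document}
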